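\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[round]{natbib}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\tX}{\tilde X}
\newcommand{\tY}{\tilde Y}
\newcommand{\qc}{\langle \tilde X,\tilde Y\rangle}
\newcommand{\est}{\widehat{\langle \tilde X,\tilde Y\rangle}_T^{\,mult}}

\newtheorem{theo}{Theorem}
\newtheorem{assump}{Assumption}
\newtheorem{lem}{Lemma}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}

\title{A Short Proof of the Optimal Rate in Covariance Estimation\\
from Asynchronous Noisy Observations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The multi-scale estimator of \citet{B08} recovers the quadratic covariation of two It\^o
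processes from asynchronous noisy observations with root mean square error
$\OO(N^{-1/4})$. We give a short proof of this theorem. When the scales are summed before any
expectation is taken, the noise-free part of the estimator becomes a double integral of a
bounded kernel supported near the diagonal. The rate then follows from two elementary
second-moment inequalities. Neither covariances between scales nor fourth moments appear.
We also shorten the proof that the rate is optimal. The original claim of exact unbiasedness
is false; we show that the noise causes no bias and that the total bias is $o(N^{-1/4})$.

\medskip\noindent\textbf{MSC classes:} 62F12, 62G05
\end{abstract}

\section{Introduction\label{sec:1}}

Two obstacles arise when the integrated covariance $\qc_T$ of two log-prices is estimated from
intraday data: the assets trade at different times, and the recorded prices contain
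microstructure noise. \citet{HY} removed the first obstacle for data without noise. For a
single noisy asset, the multi-scale estimator of \citet{Z06} converges at the rate $N^{1/4}$,
which is optimal by \citet{GJ}. \citet{B08} combined Zhang's weights with the synchronization
of \citet{P06}, and showed that $N^{1/4}$ is attained, and remains optimal, for the covariance
of two asynchronous assets. His proof of the upper bound splits the estimator into four parts.
The variance of each part is expanded over pairs of scales and pairs of time indices, and the
terms that can be correlated on the synchronized grid are identified and bounded.

Later work has refined the result. \citet{B12} and \citet{BM} prove stable central limit
theorems under further regularity conditions, for a version of the estimator whose lag is
shifted by one. \citet{TWZ} obtain tail bounds for a multi-scale estimator on a synchronous
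equidistant grid. \citet{CKP} and \citet{AFX} reach the same rate with other estimators.

This article returns to the original estimator and proves its risk bound without expanding a
variance. There are two steps. First, the estimator is linear in the noise of one asset, with
coefficients that depend only on the observations of the other. A single bound on these
coefficients handles the mixed terms, the pure noise term and their end effects together.
Second, the noise-free estimator is the double integral of a deterministic kernel. Counting
shows that this kernel is bounded, vanishes away from the diagonal and is close to one on
most of the diagonal. It\^o's product rule does the rest, drift included.

The tools are known. The description of the grid by the refresh times of \citet{BHLS11} is
taken from \citet{B12} and \citet{BM}. Summation by parts is the usual way to treat the noise;
see \citet{Z06} and \citet{BR}. Splitting an estimator into a diagonal term and iterated
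integrals of a kernel is familiar from the Fourier method of \citet{MM}, and the asymptotic
connection between multi-scale and kernel estimators is due to \citet{BHLS08} and \citet{BM}.
Our contribution is to use the exact kernel of the asynchronous estimator, which turns out
never to need computing or approximating. For the lower bound we follow the diagonalization of
\citet{GJ} and \citet{B08}, keeping the bivariate Gaussian blocks as in \citet{BR}. One
rescaling then makes a separate argument for unequal noise variances unnecessary. Much more
general efficiency bounds are given by \citet{BHMR} and \citet{H18}.

\section{Model and Main Results\label{sec:2}}

At deterministic times $0\le t_0<\dots<t_n\le T$ and $0\le\tau_0<\dots<\tau_m\le T$ we observe
\[
X_{t_k}=\tX_{t_k}+\epsilon^X_{t_k},\qquad Y_{\tau_k}=\tY_{\tau_k}+\epsilon^Y_{\tau_k}.
\]
The asymptotics are in the number $N$ of synchronized observations, defined in
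Section~\ref{sec:3}.

\begin{assump}\label{a1}
We have $d\tX_t=\mu^X_t\,dt+\sigma^X_t\,dB^X_t$ and $d\tY_t=\mu^Y_t\,dt+\sigma^Y_t\,dB^Y_t$,
where $B^X,B^Y$ are $(\F_t)$-Brownian motions with $d\langle B^X,B^Y\rangle_t=\rho_t\,dt$.
The drifts and volatilities are adapted, continuous and bounded.
\end{assump}

\begin{assump}\label{a2}
The sequences $\epsilon^X$ and $\epsilon^Y$ are i.i.d.\ and centred, with finite variances
$\eta_X^2$ and $\eta_Y^2$. The three objects $\epsilon^X$, $\epsilon^Y$ and $(\tX,\tY)$ are
independent.
\end{assump}

\begin{assump}\label{a3}
The length $\delta$ of the longest gap that either observation scheme leaves in $[0,T]$ is
$\OO(1/N)$.
\end{assump}

These are the assumptions of \citet{B08}, without the fourth moments of the noise. The gaps
include $t_0$, $\tau_0$, $T-t_n$ and $T-\tau_m$. That the data cover $[0,T]$ is tacit in the
original and explicit in \citet{B12}; the covariation over an unobserved period cannot be
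estimated. We write $\|\cdot\|$ for the norm of $L^2(\P)$, and $a\lesssim b$ if $a\le Cb$ with
$C$ depending only on $T$, $\eta_X$, $\eta_Y$ and the bounds in Assumptions \ref{a1}
and~\ref{a3}.

Section~\ref{sec:3} defines the multi-scale estimator with $M$ scales. Sections \ref{sec:4}
and~\ref{sec:5} bound the errors due to noise and to discretization, which yields the main
theorem.

\begin{theo}\label{th1}
Under Assumptions \ref{a1}--\ref{a3}, for $2\le M\le N$,
\begin{equation}\label{risk}
\Big\|\est-\qc_T\Big\|^2\lesssim\frac MN+\frac N{M^3},
\end{equation}
and the noise has no effect on the conditional expectation of the estimator given $(\tX,\tY)$.
For $M\asymp\sqrt N$,
\[
\Big\|\est-\qc_T\Big\|=\OO(N^{-1/4}),\qquad \E\Big[\est-\qc_T\Big]=o(N^{-1/4}),
\]
and the bias is $\OO(N^{-1/2})$ if the drifts are deterministic.
\end{theo}

This is Theorem~1 of \citet{B08} with one necessary correction. The bias is there stated to be
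exactly zero. Section~\ref{sec:7} shows that this fails, and that under Assumption~\ref{a1} it
fails for every estimator. Accordingly, \citet{B12} speaks of asymptotic unbiasedness.

Section~\ref{sec:6} proves the companion result, Theorem~2 of \citet{B08}. We read the word
``efficient'' in that theorem as referring to the rate.

\begin{theo}\label{th2}
Let $T=1$ and $t_k=\tau_k=k/N$ for $0\le k\le N$. Let $\tX,\tY$ be standard Brownian motions
with constant correlation $\rho\in(-1,1)$, and let the noise be Gaussian with
$\eta_X,\eta_Y>0$. The model is locally asymptotically normal in $\rho$ with rate $N^{-1/4}$,
and the maximal root mean square error of an estimator over a neighbourhood of $\rho$ is at
least of order $N^{-1/4}$. Thus the multi-scale estimator is rate-optimal.
\end{theo}

\section{Handling asynchronicity: the joint grid and the estimator\label{sec:3}}

Let $T_0=t_0\vee\tau_0$, and let $T_j$ be the first time at which $(T_{j-1},T_j]$ contains an
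observation time of each process. Let $g_j$ and $\gamma_j$ be the first observation times of
$X$ and of $Y$ that are $\ge T_j$. Put $l_0=t_0$ and $\lambda_0=\tau_0$, and for $j\ge1$ let
$l_j$ and $\lambda_j$ be the last observation times of $X$ and of $Y$ that are $\le T_{j-1}$.
Let $N$ be the last index for which $g_N$ and $\gamma_N$ exist. These are the times produced
by the algorithm in Section~3 of \citet{B08}: by induction, its step $j\ge1$ starts from the
first observations of $X$ and $Y$ after $T_{j-1}$ and collects the observation times in
$(l_j,g_j]$ and $(\lambda_j,\gamma_j]$.

The estimator is $\est=Q(X,Y)$, where $Q$ is the bilinear form
\begin{equation}\label{Q}
Q(X,Y)=\sum_{i=1}^M w_i\sum_{j=i}^N
\big(X_{g_j}-X_{l_{j-i}}\big)\big(Y_{\gamma_j}-Y_{\lambda_{j-i}}\big).
\end{equation}
Section~5 of \citet{B08} gives the weights in an exact and in a simplified form,
\begin{equation}\label{weights}
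w_i=\frac{12i}{M^3-M}-\frac6{M^2-M}\qquad\text{or}\qquad w_i=\frac{12i}{M^3}-\frac6{M^2}.
\end{equation}
The pair $(\sum w_i,\sum iw_i)$ equals $(0,1)$ in the first case and
$(6/M^2,(M+1)(M+2)/M^2)$ in the second. We treat both, using only that
\begin{equation}\label{W}
\max_i|w_i|\lesssim M^{-2},\qquad \Big|\sum_{i=1}^M w_i\Big|\lesssim M^{-2},\qquad
\Big|\sum_{i=1}^M iw_i-1\Big|\lesssim M^{-1}.
\end{equation}

The increments in \eqref{Q} are taken over the \emph{windows} $I_{ij}=(l_{j-i},g_j]$ and
$J_{ij}=(\lambda_{j-i},\gamma_j]$. Extend $T_0,\dots,T_N$ by $T_{-2}=T_{-1}=0$ and
$T_{N+1}=T$. For $0\le k\le N+1$ we call $(T_{k-1},T_k]$ the $k$-th \emph{cell}.

\begin{lem}\label{grid}
Every cell has length at most $2\delta$, and
\begin{equation}\label{windows}
I_{ij}\cap J_{ij}=(T_{j-i-1}\vee T_0,\,T_j],\qquad
I_{ij}\cup J_{ij}\subset(T_{j-i-2},\,T_{j+1}].
\end{equation}
None of the sequences $(g_j)$, $(\gamma_j)$, $(l_j)$, $(\lambda_j)$ takes a value more than
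twice.
\end{lem}

\begin{proof}
The cells $0,\dots,N$ have length at most $\delta$. If the last cell were longer than
$2\delta$, one more step of the construction could be completed. Since $T_0,\dots,T_N$ are
observation times, $g_j\wedge\gamma_j=T_j$ and $l_j\vee\lambda_j=T_{j-1}\vee T_0$. Since both
processes are observed in each of the cells $1,\dots,N$, we have
$g_j\vee\gamma_j\le T_{j+1}$ and $l_j\wedge\lambda_j\ge T_{j-2}$. This gives \eqref{windows}.
For the same reason $l_1<l_2<\cdots$ and $g_j\le T_{j+1}<T_{j+2}\le g_{j+2}$, and likewise for
$\lambda$ and $\gamma$.
\end{proof}

In particular, $I_{ij}\cup J_{ij}$ lies in an interval of length
\[
h:=2(M+3)\delta\lesssim M/N .
\]

\section{Handling the noise: summation by parts\label{sec:4}}

The risk bound rests on the following two inequalities.

\begin{lem}\label{two}
For every predictable process $H$ with $\int_0^T\|H_t\|^2dt<\infty$,
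\begin{equation}\label{ito}
\Big\|\int_0^TH_t\,d\tX_t\Big\|^2\lesssim\int_0^T\|H_t\|^2\,dt .
\end{equation}
If the square integrable family $(Z_j)$ is independent of $\epsilon^X$, and $(s_j)$ is a list
of observation times of $X$ in which no time occurs more than twice, then
\begin{equation}\label{noise}
\Big\|\sum_jZ_j\,\epsilon^X_{s_j}\Big\|^2\le2\eta_X^2\sum_j\|Z_j\|^2 .
\end{equation}
The same holds with $Y$ in place of $X$.
\end{lem}

\begin{proof}
For \eqref{ito}, apply the Cauchy--Schwarz inequality to the drift and It\^o's isometry to the
martingale part. For \eqref{noise}, merge the terms with equal $s_j$. The merged terms are
orthogonal, and $(a+b)^2\le2a^2+2b^2$.
\end{proof}

\begin{prop}\label{pnoise}
The difference $Q(X,Y)-Q(\tX,\tY)$ has conditional mean zero given $(\tX,\tY)$, and
\[
\|Q(X,Y)-Q(\tX,\tY)\|^2\lesssim\frac1M+\frac N{M^3}.
\]
\end{prop}

\begin{proof}
The difference is $Q(X,\epsilon^Y)+Q(\epsilon^X,\tY)$, and both terms are conditionally
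centred by Assumption~\ref{a2}. It suffices to bound the first. The second has the same form,
with the assets exchanged and one noise set to zero. Collecting the coefficients of
$\epsilon^Y$ gives
\begin{gather*}
Q(X,\epsilon^Y)=\sum_{j=0}^NU_j\,\epsilon^Y_{\gamma_j}-\sum_{j=0}^NV_j\,\epsilon^Y_{\lambda_j},\\
U_j=\sum_{i=1}^{M\wedge j}w_i\big(X_{g_j}-X_{l_{j-i}}\big),\qquad
V_j=\sum_{i=1}^{M\wedge(N-j)}w_i\big(X_{g_{j+i}}-X_{l_j}\big).
\end{gather*}
These coefficients are independent of $\epsilon^Y$, so
$\|Q(X,\epsilon^Y)\|^2\lesssim\sum_j(\|U_j\|^2+\|V_j\|^2)$ by \eqref{noise}. With all sums
over $1\le i\le M\wedge j$,
\[
U_j=\sum_iw_i\big(\tX_{g_j}-\tX_{l_{j-i}}\big)-\sum_iw_i\,\epsilon^X_{l_{j-i}}
+\epsilon^X_{g_j}\sum_iw_i .
\]
We bound the three terms using \eqref{W}. Each increment of $\tX$ has norm $\lesssim\sqrt h$
by \eqref{ito}, so the first term has norm $\lesssim\sqrt h/M$. The second has norm
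$\lesssim M^{-3/2}$ by \eqref{noise}. The third has norm $\lesssim M^{-2}$ if $j\ge M$, and
$\lesssim M^{-1}$ for the $M$ indices $j<M$. Hence
\[
\sum_{j=0}^N\|U_j\|^2\lesssim\frac{Nh}{M^2}+\frac N{M^3}+\frac M{M^2}
\lesssim\frac1M+\frac N{M^3}.
\]
The same three bounds apply to $V_j$, where the $M$ exceptional indices are $j>N-M$.
\end{proof}

\section{Summing the scales first: the estimator as a double integral\label{sec:5}}

We collect all scales and windows in one deterministic kernel,
\[
K(s,t)=\sum_{i=1}^Mw_i\sum_{j=i}^N\1_{I_{ij}}(s)\,\1_{J_{ij}}(t).
\]

\begin{lem}\label{kernel}
We have $|K(s,t)|\lesssim\1_{\{|s-t|\le h\}}$ and $\int_0^T|K(t,t)-1|\,dt\lesssim M^{-1}+h$.
\end{lem}

\begin{proof}
The kernel vanishes for $|s-t|>h$ by the choice of $h$. By \eqref{windows}, a point of cell
$k$ can lie in $I_{ij}$ only if $k-1\le j\le k+i+1$. Thus
$|K|\le\sum_i(i+3)|w_i|\lesssim1$. If $M\le k\le N-M$, a point $t$ of cell $k$ lies in
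$I_{ij}\cap J_{ij}$ exactly for $j=k,\dots,k+i$. Thus
$K(t,t)=\sum_i(i+1)w_i=1+\OO(M^{-1})$. There are at most $2M+1$ other cells, and their total
length is at most $2h$.
\end{proof}

\begin{prop}\label{psignal}
We have $\|Q(\tX,\tY)-\qc_T\|^2\lesssim M^{-2}+M/N$.
\end{prop}

\begin{proof}
Apply It\^o's product rule to $\int_0^\cdot\1_{I_{ij}}\,d\tX$ and
$\int_0^\cdot\1_{J_{ij}}\,d\tY$, multiply by $w_i$ and sum. This gives
\begin{equation}\label{dec}
Q(\tX,\tY)-\qc_T=\int_0^T\big(K(t,t)-1\big)\,d\qc_t+\int_0^TH_t\,d\tY_t+\int_0^TG_s\,d\tX_s,
\end{equation}
where $H_t=\int_0^tK(s,t)\,d\tX_s$ and $G_s=\int_0^sK(s,t)\,d\tY_t$. Both integrands are
finite sums of left-continuous adapted processes, hence predictable. As $\qc$ has a bounded
density, Lemma~\ref{kernel} bounds the first term pathwise by a multiple of $M^{-1}+h$. For
the second term, two applications of \eqref{ito} give
\[
\Big\|\int_0^TH_t\,d\tY_t\Big\|^2\lesssim\int_0^T\|H_t\|^2\,dt,\qquad
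\|H_t\|^2\lesssim\int_0^tK(s,t)^2\,ds\lesssim h .
\]
The third term is symmetric to the second, and $h\lesssim M/N\le1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th1}]
Propositions \ref{pnoise} and~\ref{psignal} give \eqref{risk}, because
$2/M\le M/N+N/M^3$. Only the bias remains. Let $M\asymp\sqrt N$, so that $M^{-1}$ and $h$ are
$\OO(N^{-1/2})$. By Proposition~\ref{pnoise} the bias is the expectation of \eqref{dec}. The
first term there is $\OO(N^{-1/2})$, and the second has expectation
$\int_0^T\E[H_t\mu^Y_t]\,dt$. Put $t'=(t-h)\vee0$. Since $H_t$ is an integral over $[t',t]$,
only the drift contributes to $\E[H_t\,|\,\F_{t'}]$, and
$|\E[H_t\,|\,\F_{t'}]|\lesssim h$. If $\mu^Y$ is deterministic, this gives
$|\E[H_t\mu_t^Y]|\lesssim h$. In general,
\[
|\E[H_t\mu^Y_t]|\le|\E[H_t\mu^Y_{t'}]|+\|H_t\|\,\|\mu^Y_t-\mu^Y_{t'}\|
\lesssim h+\sqrt h\,\|\mu^Y_t-\mu^Y_{t'}\| .
\]
By continuity of $\mu^Y$ and bounded convergence, the integral of the right-hand side over
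$[0,T]$ is $o(N^{-1/4})$. The third term of \eqref{dec} is again symmetric.
\end{proof}

\begin{remark}
The bound \eqref{risk} does not use continuity; bounded predictable coefficients suffice.
The i.i.d.\ property of the noise enters only through \eqref{noise}, which stays true when
$\eta_X^2$ is replaced by the largest eigenvalue of the covariance matrix of $\epsilon^X$.
Theorem~\ref{th1} therefore also holds for centred stationary noise with absolutely summable
autocovariances, provided $\epsilon^X$, $\epsilon^Y$ and $(\tX,\tY)$ remain independent.
\citet{B08} anticipates such an extension at the end of his Section~5.
\end{remark}

\section{Optimality of the rate\label{sec:6}}

Consider the model of Theorem~\ref{th2}. As in \citet{B08}, let $\P_\rho$ be the law of the
$2N$ observed increments; Remark~\ref{levels} covers the full data. Put
\[
v(u)=\sqrt{(1+\eta_X^2u^2)(1+\eta_Y^2u^2)},\qquad
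\I(\rho)=\frac1{2\pi}\sum_{\pm}\int_0^\infty\frac{du}{(v(u)\pm\rho)^2}\in(0,\infty).
\]
The next proposition is the precise form of Theorem~\ref{th2}.

\begin{prop}\label{lan}
There are random variables $S_N$, converging in law under $\P_\rho$ to
$\mathcal N(0,\I(\rho))$, such that for every real sequence $a_N\to a$
\begin{equation}\label{LAN}
\log\frac{d\P_{\rho+a_NN^{-1/4}}}{d\P_\rho}=aS_N-\frac{a^2}2\,\I(\rho)+o_{\P_\rho}(1).
\end{equation}
Every sequence of estimators $\hat\rho_N$ satisfies
\[
\liminf_{N\to\infty}\ \sqrt N\max_{\theta\in\{\rho,\,\rho+N^{-1/4}\}}
\E_\theta(\hat\rho_N-\theta)^2>0 .
\]
\end{prop}

\begin{proof}
Let $L$ be the $N\times N$ tridiagonal matrix with $2$ on the diagonal and $-1$ next to it.
Multiplied by $\sqrt N$, the two vectors of increments have covariance matrices
$\mathrm{Id}+\eta_X^2NL$ and $\mathrm{Id}+\eta_Y^2NL$, and cross-covariance
$\rho\,\mathrm{Id}$. The matrix $NL$ has the eigenvectors $(\sin\frac{kr\pi}{N+1})_{r=1}^N$
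and the eigenvalues $u_k^2$, where
\[
u_k=2\sqrt N\sin\frac{k\pi}{2N+2}\ge\frac k{\sqrt N},\qquad k=1,\dots,N.
\]
In the orthonormal eigenbasis the data are independent centred Gaussian pairs $(x_k,y_k)$,
with variances $1+\eta_X^2u_k^2$ and $1+\eta_Y^2u_k^2$ and covariance $\rho$. Choose $c_k>0$
so that $c_kx_k$ and $y_k/c_k$ have equal variances. This common variance is $v(u_k)$, and the
covariance is still $\rho$. The $2N$ variables $(c_kx_k\pm y_k/c_k)/\sqrt2$ are therefore
independent, with variances $v(u_k)\pm\rho$. The whole transformation is invertible and does
not depend on $\rho$.

Let $Z_{k\pm}$ be these variables standardized under $\P_\rho$, and put
$b_{k\pm}=\pm N^{-1/4}/(v(u_k)\pm\rho)$. We suppress the indices in sums over $k$ and $\pm$.
Then $\max|b|\le N^{-1/4}/(1-|\rho|)\to0$, and
\[
\sum b^2=\sum_\pm\int_0^{\sqrt N}\frac{dx}{(v(u_{\lceil x\sqrt N\rceil})\pm\rho)^2}
\longrightarrow2\,\I(\rho)
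\]
by dominated convergence, since $x\le u_{\lceil x\sqrt N\rceil}\to\pi x$ and $v$ is
increasing. Under the alternative each variance is multiplied by $1+a_Nb$, so the
log-likelihood ratio is
\[
\frac12\sum\Big(\frac{a_Nb\,Z^2}{1+a_Nb}-\log(1+a_Nb)\Big)
=\frac{a_N}2\sum b\,(Z^2-1)-\frac{a_N^2}2\sum b^2\Big(Z^2-\frac12\Big)
+\OO\Big(\sum|b|^3(1+Z^2)\Big).
\]
The remainder tends to zero in $L^1$. The sum $\sum b^2(Z^2-\frac12)$ tends to $\I(\rho)$ in
$L^2$. By Lyapunov's central limit theorem, $S_N=\frac12\sum b\,(Z^2-1)$ tends to
$\mathcal N(0,\I(\rho))$ in law. This proves \eqref{LAN}.

For the last claim we use Le Cam's two-point argument. With $\rho'=\rho+N^{-1/4}$ we always
have $(\hat\rho_N-\rho)^2+(\hat\rho_N-\rho')^2\ge\frac12N^{-1/2}$. Restricting both
expectations to the event $\{d\P_{\rho'}/d\P_\rho\ge1\}$ gives
\[
\E_\rho(\hat\rho_N-\rho)^2+\E_{\rho'}(\hat\rho_N-\rho')^2
\ge\tfrac12N^{-1/2}\,\P_\rho\big(d\P_{\rho'}/d\P_\rho\ge1\big).
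\]
By \eqref{LAN} with $a=1$, this probability has a positive limit.
\end{proof}

\begin{remark}\label{levels}
Using the observed levels and the knowledge that $\tX_0=\tY_0=0$ changes nothing. The pair
$(X_0,Y_0)$ is then pure noise, independent of the other observations, and cancels from the
likelihood ratio. Take $X_{1/N}$ and $Y_{1/N}$ as the first increments. The entry $L_{11}$
becomes $1$, and $u_k=2\sqrt N\sin\frac{(2k-1)\pi}{4N+2}\ge2k/(3\sqrt N)$. The proof goes
through with the same limits.
\end{remark}

\begin{remark}
Let $\kappa=\frac18\sum_\pm(1\pm\rho)^{-3/2}$ and $\bar\eta^2=(\eta_X^2+\eta_Y^2)/2$. From
$1+\eta_X\eta_Yu^2\le v(u)\le1+\bar\eta^2u^2$ and
$\int_0^\infty(c+\eta^2u^2)^{-2}du=\pi/(4\eta c^{3/2})$ we get
\[
\kappa/\bar\eta\le\I(\rho)\le\kappa/\sqrt{\eta_X\eta_Y},
\]
with strict inequalities unless $\eta_X=\eta_Y$. This recovers the value for equal variances
and the lower bound $\kappa/(\eta_X\vee\eta_Y)$ in Section~6 of \citet{B08}. It also shows
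that $\kappa/\bar\eta$, stated there as an upper bound, is in fact a lower bound.
\end{remark}

\section{The bias in finite samples\label{sec:7}}

Two short arguments show why Theorem~\ref{th1} cannot assert exact unbiasedness.

In the model of Theorem~\ref{th2}, the window $I_{ij}=J_{ij}$ has length $(i+1)/N$ for $j>i$
and $i/N$ for $j=i$. Hence $\E Q(X,Y)=\rho\sum_iw_i(i+1-i^2/N)$. For the two sets of weights
in \eqref{weights} this equals
\[
\rho\Big(1-\frac{M+1}N\Big)\qquad\text{and}\qquad
\rho\Big(\frac{(M+1)(M+2)}{M^2}\Big(1-\frac MN\Big)+\frac6{M^2}\Big).
\]
For $M\sim\sqrt N$ and $\rho\ne0$, the two biases are asymptotic to $-\rho N^{-1/2}$ and
$2\rho N^{-1/2}$. The order $N^{-1/2}$ in Theorem~\ref{th1} is thus attained even without
drift.

No other estimator is exactly unbiased throughout the model. Fix the observation times and the
law of the noise, and suppose that a statistic $f$ is integrable with $\E f=\E\qc_T$ whenever
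Assumption~\ref{a1} holds. Any array $x$ of values at the observation times is interpolated by
two polynomial paths, which satisfy Assumption~\ref{a1} with zero volatility. So
$\E f(x+\epsilon)=0$ for every $x$. Conditioning on $(\tX,\tY)$ now gives $\E f=0$ in every
model, which is a contradiction for correlated Brownian motions.

\section{Conclusion\label{sec:8}}

The rate $N^{1/4}$ of the multi-scale covariance estimator follows from the weight conditions
\eqref{W}, a count of the windows that cover a given time, and the two inequalities of
Lemma~\ref{two}. Asynchronicity costs only constants: a window gains at most one cell on each
side, and an observation time occurs at most twice in each list of endpoints. The same
argument gives a finite-sample risk bound for every number of scales, under second moments of
the noise. The matching lower bound reduces to a likelihood expansion for independent normal
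variables, whatever the two noise levels.

\end{document}
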